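# A short proof that one differentiable function has every continuum as a limiting subdifferential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniilidis, Deville and Tapia-García constructed a differentiable, locally Lipschitz function on $\mathbb R^N$ whose limiting subdifferentials include every compact connected set with nonempty interior. We give a short elementary proof. The function is a radial $C^1$ function plus disjointly supported bumps, each given by one explicit formula. The proof is the same in every dimension, keeps the sharp Lipschitz constant, and does not need the sets to have interior points.

## 1. Introduction

A *continuum* is a nonempty compact connected set. For an everywhere differentiable $f:\mathbb R^N\to\mathbb R$, the limiting subdifferential is
$$\partial_L f(x)=\{q:\ \nabla f(y_k)\to q\ \text{ for some sequence } y_k\to x\}.$$
We say that $f$ *realises* $K$ if $K=\partial_Lf(x)$ for some $x$. If $f$ is also locally Lipschitz, its Clarke subdifferential is the convex hull of $\partial_L f(x)$. So a convex set realised by $f$ is also a Clarke subdifferential of $f$.

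### Known results

Daniilidis, Deville and Tapia-García [3] constructed everywhere differentiable functions of the following kinds. We use the numbering of the arXiv version.

* For $N=1$: a compactly supported 1-Lipschitz function realising every closed interval and every singleton in $[-1,1]$ (Theorem 3.7 and Remark 3.8).
* For $N\ge2$: a compactly supported 1-Lipschitz function realising every convex body in the closed unit ball (Theorem 3.12 and Remark 3.13). A refinement realises every continuum with nonempty interior in that ball (Section 3.3).
* A locally Lipschitz function, with arbitrarily small supremum norm, realising every continuum in $\mathbb R^N$ with nonempty interior (Theorem 3.16).

Earlier, Bartl and Fabian [1] showed that each nonempty compact convex set of matrices is a Clarke Jacobian of some Lipschitz map, which depends on the set.

I also recall a later preprint [4] that removes the interior hypothesis for locally Lipschitz maps $\mathbb R^N\to\mathbb R^M$. I have not been able to consult it. I therefore claim no priority for that strengthening, and the comparison of proofs below is with [3].

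### Statements

The next two statements contain all three results of [3] listed above.

**Theorem 1.** *For every $N\ge1$ there is an everywhere differentiable, compactly supported, 1-Lipschitz function $f:\mathbb R^N\to\mathbb R$ that realises every continuum contained in the closed unit ball.*

**Corollary 2.** *For every $N\geq 1$ and $\eta>0$ there is an everywhere differentiable, locally Lipschitz function $F:\mathbb R^N\to\mathbb R$ with $\sup|F|<\eta$ that realises every continuum in $\mathbb R^N$. The same holds with "compactly supported" in place of "locally Lipschitz".*

In particular, every nonempty compact convex subset of $\overline B(0,\|f\|_{\rm Lip})$ is a Clarke subdifferential of $f$. The existence of such a "Clarke exhaustive" function for $N\ge 2$ was left open in [3, Section 3.2].

No further sets can be realised. As noted in [3], Malý's Darboux theorem [6] implies that $\partial_Lf(x)$ is a continuum whenever $f$ is differentiable and locally Lipschitz.

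### What is new

The main contribution is the proof, which is complete at the end of Section 3. From [3] we keep the idea of indexing the sets by a Cantor set and letting small disjoint bumps accumulate on it. Two devices replace the rest.

1. **An explicit bump.** The proof in [3] uses theorems of Borwein, Fabian, Kortezov and Loewen [2] on bumps whose gradient range is exactly a prescribed set. We only ask the gradient to reach one prescribed value without leaving a given connected open set. The function $\langle\gamma(|x|^\varepsilon),x\rangle$, where $\gamma$ is a path, does this. It is a form of the familiar logarithmic cut-off trick.

2. **A radial background.** In [3] the construction is first made for sets containing $0$, and then transplanted into countably many affine patches with dense slopes. That step is where interior points are needed. We instead put the bumps on one radial function, whose gradient at the point indexing $K$ already belongs to $K$.

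The separate one-dimensional construction of [3], with its integral estimates, is no longer needed. Convex and connected sets are treated together.

Besides calculus, we use two textbook facts, both also used in [3].

* The continua in a compact metric space form a compact space for the Hausdorff distance. Indeed, the nonempty compact subsets do [5, Theorem 4.26]. The connected ones form a closed family, because two disjoint open sets that disconnect a compact set also disconnect all nearby compact sets.
* Every nonempty compact metric space is a continuous image of the Cantor set [5, Theorem 4.18].

All balls have positive radius, and $B(a,r)$ denotes an open ball.

## 2. Steering a gradient

**Lemma 3.** *Let $g\in C^1(\mathbb R^N)$, let $B$ be a closed ball with centre $z$, and let $V\subset\mathbb R^N$ be a connected open set containing $\nabla g(B)$. For every $q\in V$ and $\delta>0$ there is a smooth function $b$, vanishing outside $B$, such that*
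$$|b|\le\delta,\qquad \nabla(g+b)(B)\subset V,\qquad \nabla(g+b)(z)=q .$$

*Proof.* Assume $z=0$ and put $p=\nabla g(0)$. Choose a smooth path $\gamma:\mathbb R\to V-p$ with
$$\gamma(s)=q-p\ \text{ for } s\le\tfrac14,\qquad \gamma(s)=0\ \text{ for } s\ge\tfrac12 .$$
For instance, follow a polygonal path, pausing at each vertex. For $\varepsilon>0$ define
$$b(x)=\langle\gamma(|x|^\varepsilon),\,x\rangle .$$
Near $0$ this function is linear with gradient $q-p$. Hence it is smooth, and $\nabla(g+b)(0)=q$. It vanishes for $|x|\ge R_\varepsilon:=2^{-1/\varepsilon}$, and $|b|\le R_\varepsilon\max|\gamma|$. Note that $R_\varepsilon\to0$ as $\varepsilon\to0$.

For $x\ne0$, writing $s=|x|^\varepsilon$ and $u=x/|x|$, we have
$$\nabla b(x)=\gamma(s)+\varepsilon s\,\langle\gamma'(s),u\rangle\,u .$$
So for $|x|\le R_\varepsilon$,
$$\big|\nabla(g+b)(x)-(p+\gamma(s))\big|\le\max_{|y|\le R_\varepsilon}|\nabla g(y)-p|+\varepsilon\max|\gamma'| .$$
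The right side tends to $0$ with $\varepsilon$, and $p+\gamma(\mathbb R)$ is a compact subset of the open set $V$. For $|x|>R_\varepsilon$ the gradient is unchanged. Hence every sufficiently small $\varepsilon$ works. ∎

## 3. Proofs of Theorem 1 and Corollary 2

Let $U$ be the open unit ball, and let $\Delta\subset[1,2]$ be the middle-thirds Cantor set.

### Step 1: the radial background

Consider the triples $(r,u,K)$ in which $r\in[0,1]$, $u$ is a unit vector, and $K\subset\overline U$ is a continuum containing $ru$. They form a closed subset of a product of three compact metric spaces. So there is a continuous map
$$t\mapsto(r_t,u_t,K_t)$$
from $\Delta$ onto the set of these triples. Every continuum in $\overline U$ is some $K_t$.

Put $x_t=t\,u_t$ and $E=\{x_t:t\in\Delta\}$. Since $|x_t|=t$, the map $t\mapsto x_t$ is a homeomorphism onto the compact set $E$. We shall arrange that $\partial_Lf(x_t)=K_t$ for all $t$.

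Extend $t\mapsto r_t$ to a continuous function $r:\mathbb R\to[0,1]$, and set
$$\rho(s)=r(s)\max\{0,\,1-2\operatorname{dist}(s,\Delta)\},\qquad g(x)=-\int_{|x|}^\infty\rho(s)\,ds .$$
The function $\rho$ vanishes outside $[\frac12,\frac52]$. So $g$ is constant near $0$, compactly supported and $C^1$, with $\nabla g(x)=\rho(|x|)\,x/|x|\in\overline U$ for $x\neq0$. Moreover:

**(A)** $\nabla g(x_t)\in K_t$ for every $t\in\Delta$.

**(B)** The open set $\Omega=\{x\notin E:\nabla g(x)\in U\}$ is dense in $\mathbb R^N$.

Indeed, $\nabla g(x_t)=r_tu_t$, and $\Omega$ contains every $x$ with $|x|\notin\Delta$.

### Step 2: the bumps

Let $\Gamma=\{(t,q):t\in\Delta,\ q\in K_t\}$. List a countable dense subset of $\Gamma$ as $(t_n,q_n)_{n\ge1}$, repeating each member infinitely often. Then every point of $\Gamma$ is the limit of a subsequence. Put
$$V_n=\{v\in U:\operatorname{dist}(v,K_{t_n})<2/n\}.$$
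This open set is connected. It contains the connected set $(1-\frac1n)K_{t_n}$, and it is the union of the convex sets $U\cap B(k,2/n)$, $k\in K_{t_n}$, each of which contains the point $(1-\frac1n)k$ of that set.

Choose, one after another, pairwise disjoint closed balls $B_n\subset\Omega$ with
$$B_n\subset B(x_{t_n},1/n),\qquad \nabla g(B_n)\subset V_n. \tag{1}$$
To see that this is possible, note that the earlier balls miss $x_{t_n}\in E$. By (A), the point $x_{t_n}$ therefore has an open neighbourhood in $B(x_{t_n},1/n)$ that misses the earlier balls and on which $\operatorname{dist}(\nabla g,K_{t_n})<2/n$. By (B), this neighbourhood contains a closed ball lying in $\Omega$.

Let $z_n$ be the centre of $B_n$. Lemma 3 gives a smooth $b_n$, vanishing outside $B_n$, with
$$|b_n|\le\operatorname{dist}(B_n,E)^2,\qquad \nabla(g+b_n)(B_n)\subset V_n,\qquad \nabla(g+b_n)(z_n)=(1-\tfrac1n)q_n. \tag{2}$$
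Define
$$f=g+\sum_{n\ge1}b_n .$$

### Step 3: verification

*Regularity.* By (1), $f$ has compact support and the sum is locally finite outside $E$. By (2) and disjointness, $|f-g|\le\operatorname{dist}(\cdot,E)^2$, so $f-g$ has derivative $0$ at each point of $E$. Thus $f$ is differentiable everywhere, with
$$\nabla f=\nabla(g+b_n)\ \text{ on }B_n,\qquad \nabla f=\nabla g\ \text{ outside }\textstyle\bigcup_nB_n .$$
All these gradients lie in $\overline U$, so $f$ is 1-Lipschitz.

*The inclusion $K_t\subset\partial_Lf(x_t)$.* Let $q\in K_t$, and take a subsequence along which $(t_n,q_n)\to(t,q)$. Along it, $z_n\to x_t$ by (1), and $\nabla f(z_n)\to q$ by (2).

*The inclusion $\partial_Lf(x_t)\subset K_t$.* Let $y_k\to x_t$ and $\nabla f(y_k)\to q$. If infinitely many $y_k$ lie outside $\bigcup_n B_n$, then $q=\nabla g(x_t)\in K_t$ by (A).

Otherwise $y_k\in B_{n(k)}$ for all large $k$. Each $B_n$ is closed and misses $x_t$, so $n(k)\to\infty$. By (1), $x_{t_{n(k)}}\to x_t$. Hence $t_{n(k)}\to t$ and $K_{t_{n(k)}}\to K_t$. By (2), $\nabla f(y_k)$ is within $2/n(k)$ of $K_{t_{n(k)}}$, so $q\in K_t$.

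This proves Theorem 1. ∎

### Proof of Corollary 2

Replacing $f$ by $\lambda f((\cdot-a)/\lambda)$, with $\lambda>0$, changes neither its Lipschitz constant nor the sets it realises. So we may assume that $\operatorname{supp}f\subset U$, and then $|f|\le1$. We may also assume $\eta\le1$. Put
$$F(x)=\sum_{m\ge1}m\lambda_m\,f\Big(\frac{x-a_m}{\lambda_m}\Big),\qquad\lambda_m=\eta\,8^{-m}, \tag{3}$$
where either $a_m=me_1$ for all $m$, or $a_m=2^{-m}e_1$ for all $m$.

In both cases the balls $\overline B(a_m,\lambda_m)$ are pairwise disjoint. The $m$-th term is supported in $B(a_m,\lambda_m)$ and is bounded by $\eta4^{-m}$. It realises, at points of that ball, every continuum in $\overline B(0,m)$. So $\sup|F|<\eta$ and $F$ realises every continuum.

In the first case the sum is locally finite, so $F$ is differentiable and locally Lipschitz. In the second case $F$ has compact support, the sum is locally finite away from $0$, and $|F(x)|\le4|x|^2$ gives differentiability at $0$. ∎

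## 4. Complements

Nothing in this section is needed for the results above.

### Linear structure and density

The two properties announced at the end of the abstract of [3] follow from (3) with $a_m=me_1$. Let $\mathcal P$ be the class of differentiable, locally Lipschitz functions that realise every continuum.

Split the indices $m$ into infinitely many infinite sets, and sum (3) over each set. The resulting functions have disjoint supports, and each nontrivial linear combination of them lies in $\mathcal P$. So $\mathcal P\cup\{0\}$ contains an infinite-dimensional vector space.

Any continuous function can be uniformly approximated by a smooth function $h$ that is constant near each $a_m$. To get $h$, take a smooth approximation $h_0$ and add $\sum_m\chi_m\,(h_0(a_m)-h_0)$, where $\chi_m$ is a cut-off of small support equal to $1$ near $a_m$. If the $\lambda_m$ in (3) are taken small enough, then $h+F\in\mathcal P$. So $\mathcal P$ is uniformly dense in the continuous functions.

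### Other norms and vector-valued maps

It is remarked in [3] that the result for convex bodies holds for every norm on $\mathbb R^N$. This is covered by the next theorem, with $M=1$ and $U$ the open dual unit ball. For vector-valued maps, "realises" is defined with $Df$ in place of $\nabla f$.

**Theorem 4.** *Let $U$ be a bounded open convex set of $M\times N$ matrices with $0\in U$. There is an everywhere differentiable, compactly supported map $f:\mathbb R^N\to\mathbb R^M$, with $Df(\mathbb R^N)\subset\overline U$, that realises every continuum in $\overline U$.*

*Proof.* By scaling, assume that $U$ lies in the unit ball of the operator norm. Lemma 3 holds with the same proof, using a path $\gamma$ of matrices and
$$b(x)=\gamma(|x|^\varepsilon)\,x,\qquad Db(x)=\gamma(s)+\varepsilon s\,\gamma'(s)\,uu^{\mathsf T}.$$
Since $(1-\frac1n)\overline U\subset U$, Steps 2 and 3 carry over unchanged. It remains to replace Step 1. We need a continuous parametrisation $K_t$ of the continua in $\overline U$ by a Cantor set, an embedding $t\mapsto x_t$, and a compactly supported $C^1$ map $g$ satisfying (A) and (B). Note that (B) implies $Dg(\mathbb R^N)\subset\overline U$.

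Let $t\mapsto(p_t,K_t)$ map $\{0,1\}^{\mathbb N}$ continuously onto the compact space of pairs $(p,K)$, where $K\subset\overline U$ is a continuum and $p\in K$. Put $W_\emptyset=U$. For a binary word $w$ of length $n\ge1$, put
$$W_w=\big\{v\in U:\ \operatorname{dist}\big(v,\operatorname{conv}\{p_t: t\text{ begins with }w\}\big)<1/n\big\}.$$
These sets are nonempty, open and convex, and they decrease when $w$ is extended. By uniform continuity, $d_n=\max_{|w|=n}\operatorname{diam}W_w$ tends to $0$.

We construct smooth maps $g_n$ and pairwise disjoint closed balls $A_w$, $|w|=n$, of radius at most $2^{-n}$, with $Dg_n(A_w)\subset W_w$. Start with $g_0=0$ and $A_\emptyset=\overline B(0,1)$. Given $g_n$, take two disjoint closed balls inside each $A_w$. Apply Lemma 3 in them with $V=W_w$ and $\delta=2^{-n}$, taking one target in $W_{w0}$ and the other in $W_{w1}$. Adding these bumps gives $g_{n+1}$. By continuity, sufficiently small concentric balls serve as $A_{w0}$ and $A_{w1}$.

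For $m\ge n$ we have $g_m=g_n$ outside the balls of level $n$, and $Dg_m(A_w)\subset W_w$ for each of those balls. Hence $|Dg_m-Dg_n|\le d_n$ everywhere. So $g_n$ converges in $C^1$ to a map $g$ supported in $A_\emptyset$.

Write $t|n$ for the first $n$ digits of $t$, and let $x_t$ be the unique point of $\bigcap_nA_{t|n}$. Then $t\mapsto x_t$ is a homeomorphism onto the Cantor set $E=\bigcap_n\bigcup_{|w|=n}A_w$. We have
$$Dg(x_t)\in\bigcap_n\overline{W_{t|n}}=\{p_t\},$$
which gives (A). Near each point outside $E$, the map $g$ equals some $g_n$, whose derivative lies in $U$. Since $E$ has empty interior, (B) follows. ∎

Rescaled copies, summed as in (3), now give a differentiable, locally Lipschitz map that realises every continuum of $M\times N$ matrices.

**Remark.** For this last statement the Lipschitz constant does not matter, and a formula can replace the induction. Parametrise the pairs $(p_t,K_t)$ in the closed unit ball by $t\in\Delta\subset[1,2]$, and extend $t\mapsto p_t$ continuously to $\mathbb R$. Take
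$$x_t=(t,\dots,t),\qquad g(y)=\chi(y)\sum_{j=1}^N\int_0^{y_j}p_s\,e_j\,ds,$$
where $\chi$ is a smooth, compactly supported function equal to $1$ near $[1,2]^N$. Then $Dg(x_t)=p_t$. Steps 2 and 3, with $U$ the whole matrix space, give a compactly supported differentiable map that realises every $K_t$. Its derivative is bounded, because $Dg$ is bounded and $V_n\subset B(0,3)$. Summing rescaled copies as in (3) finishes the construction.

## References

[1] D. Bartl and M. Fabian, *Every compact convex subset of matrices is the Clarke Jacobian of some Lipschitzian mapping*, Proc. Amer. Math. Soc. 149 (2021), 4771–4779.

[2] J. M. Borwein, M. Fabian, I. Kortezov and P. D. Loewen, *The range of the gradient of a continuously differentiable bump*, J. Nonlinear Convex Anal. 2 (2001), 1–19.

[3] A. Daniilidis, R. Deville and S. Tapia-García, *All convex bodies are in the subdifferential of some everywhere differentiable locally Lipschitz function*, Proc. London Math. Soc. 129 (2024), no. 5, e70007; arXiv:2405.09206.

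[4] A. Daniilidis, R. Deville and S. Tapia-García, *Differentiable functions with surjective Clarke Jacobians*, preprint. Cited from memory; not used in any proof.

[5] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[6] J. Malý, *The Darboux property for gradients*, Real Anal. Exchange 22 (1996/97), 167–173.
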